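# Extending the muon collider reach for the scalar singlet-triplet model to multi-TeV masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the Standard Model (SM) extended by a $Y=0$ scalar triplet with vev $v_t$ and a $Z_2$-odd singlet dark matter candidate. The existing muon collider (MuC) search relies on the invisible decay of the neutral triplet scalar, and reaches 450 GeV at 3 TeV and 800 GeV at 10 TeV. We use instead final states with boosted Higgs bosons, which do not involve the singlet. Charged pair production gives a $5\sigma$ reach of **1.3 TeV** at the 3 TeV MuC and **4.4 TeV** at the 10 TeV MuC, for any $v_t\gtrsim10^{-4}$ GeV and any singlet portal coupling. The custodial symmetry-breaking decay $H^\pm\to W^\pm Z$ is established up to 4.0 TeV. Resonant vector boson fusion (VBF) has a rate proportional to $\rho-1$. For the benchmark $v_t=3$ GeV it extends the reach to **5.5 TeV**, above the pair-production threshold. We derive the tree-level diboson backgrounds to this search analytically, including $\gamma$–$Z$ interference. The projections are at leading order and parton level, with stated tagging efficiencies.

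## 1 Introduction

A real $SU(2)_L$ triplet is among the simplest scalar multiplets whose vev shifts the $\rho$-parameter at tree level [1]. The same vev generates an $H^\pm W^\mp Z$ vertex, and the resulting phenomenology has been studied in detail for light triplets [2–4]. Adding a stable singlet $S$ supplies dark matter and defines the HTM+S model of Bandyopadhyay and Parashar [5].

Ref. [5] searches for $H^\pm H^0$ production in VBF, with $H^0\to SS$ providing missing energy. It projects a $5\sigma$ reach of 450 GeV at 3 TeV with 1 ab$^{-1}$, and of 800 GeV at 10 TeV with 10 ab$^{-1}$. The singlet-triplet coupling $\lambda_{st}$ must be of order one or larger. The scan ends at 800 GeV because the invisible branching ratio becomes too small. We know of no higher muon collider projection for this model.

The processes we use are familiar in other settings.

- Charged triplet scalars at TeV $e^+e^-$ colliders were considered in ref. [6]. VBF production in other triplet models at a MuC was considered in refs. [7, 8].
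- Ref. [9] observed from event counts that electroweak pair production should be visible almost up to threshold.
- The closest analyses are ref. [10], which introduced the search for a mixed singlet in VBF with decay to $hh$, and ref. [11]. The latter reaches about 6 TeV in $WW$ and $ZZ$ for a neutral scalar that unitarises (sub)percent shifts of the Higgs couplings.

Neither of the last two treats the triplet, which has a charged state and whose squared mixing angle is limited by $\rho$ to about $6\times10^{-4}$.

In this article we work out the signals and backgrounds for a heavy triplet. No events are simulated. The yields follow from the formulas given here and from one published table of SM cross-sections. As in the reach projections of ref. [5], the object being probed is the triplet. Our channels do not detect $S$.

Section 2 gives the couplings and decays, and section 3 the production rates and final states. Sections 4 and 5 contain the analyses at 3 and 10 TeV. Section 6 presents the reach and its uncertainties, and section 7 concludes. The acceptance bounds and helicity amplitudes are derived in the appendices.

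## 2 The HTM+S framework at large triplet mass

### 2.1 Mixing and mass spectrum

With the couplings of ref. [5], the interactions between the multiplets are

$$V\supset \frac{A_{ht}}2\,T^a\Phi^\dagger\sigma^a\Phi+\frac{\lambda_{ht}}2\,\Phi^\dagger\Phi\,T^aT^a+\frac{\lambda_{st}}2\,T^aT^aS^2+\lambda_{hs}\Phi^\dagger\Phi S^2 .\tag{2.1}$$

Let $v=246.2$ GeV and

$$\delta\equiv 4v_t^2/v^2\simeq\rho-1 .$$

To leading order in $\delta$, the states $H^\pm$ and $H^0$ share a mass $M$, with $M^2=A_{ht}v^2/4v_t$. The charged and neutral mixing angles are

$$\alpha_+=\sqrt\delta,\qquad \alpha_0=\sqrt\delta\;\frac{M^2-\lambda_{ht}v^2/2}{M^2-m_h^2}.\tag{2.2}$$

For $M\gg v$ we may replace longitudinal bosons by Goldstone bosons [12]. Inserting $\Phi=(G^+,(h+iG^0)/\sqrt2)$ in the first term of (2.1) gives

$$V\supset a\Big[H^0\big(G^+G^--\tfrac12h^2-\tfrac12(G^0)^2\big)+\big(H^+G^-(h+iG^0)+{\rm h.c.}\big)\Big],\qquad a=\frac{\sqrt\delta\,M^2}{v}.\tag{2.3}$$

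Every vertex has magnitude $a$, which grows as $M^2$ at fixed $v_t$.

### 2.2 Decays of the triplet scalars

The $H^\pm W^\mp Z$ coupling is $\alpha_+gM_Z$, the $H^\pm W^\mp h$ coupling is $g(2\alpha_0-\alpha_+)/2$, and the $H^+\bar tb$ coupling is $\alpha_+\sqrt2m_t/v$. Define

$$\Gamma_0=\frac{\delta M^3}{16\pi v^2},\qquad r_i=\frac{m_i^2}{M^2},\qquad \Lambda_i=(1-r_W-r_i)^2-4r_Wr_i .$$

The widths are then

$$\frac{\Gamma_{WZ}}{\Gamma_0}=\Lambda_Z^{1/2}(\Lambda_Z+12r_Wr_Z),\qquad
\frac{\Gamma_{Wh}}{\Gamma_0}=\Lambda_h^{3/2}\left(\frac{M^2+m_h^2-\lambda_{ht}v^2}{M^2-m_h^2}\right)^2,\qquad
\frac{\Gamma_{tb}}{\Gamma_0}=6r_t(1-r_t)^2 .\tag{2.4}$$

For $M=500$ GeV and $\lambda_{ht}=1$ the three branching ratios are 43%, 29% and 28%. These agree with the values 42.4%, 30.0% and 27.6% of ref. [5]. The branching ratios $b_Z$ and $b_h$ into $WZ$ and $Wh$ do not depend on $v_t$ or on the singlet, and both tend to $1/2$ at large $M$.

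By (2.3), a heavy $H^0$ has total width $2\Gamma_0$, shared by $WW$, $ZZ$ and $hh$ in the ratio $2:1:1$. For canonically normalised $S$,

$$\frac{\Gamma(H^0\to SS)}{2\Gamma_0}\le\frac{(\lambda_{st}-2\lambda_{hs})^2v^4}{4M^4}.\tag{2.5}$$

For small $\lambda_{hs}$ and $\lambda_{st}\le4\pi$ this is below $0.15\,({\rm TeV}/M)^4$. The invisible signature therefore cannot be followed to multi-TeV masses, where it also has no effect on the visible decays.

### 2.3 Parameter choices

We take $\lambda_{ht}=1$, as in the heavier benchmarks of ref. [5]. By (2.4), its effect is of relative order $\lambda_{ht}v^2/M^2$. For $v_t\gtrsim10^{-4}$ GeV the decays above are prompt and dominate over $H^\pm\to H^0\pi^\pm$ [2].

For single production we use the benchmark $v_t=3$ GeV of ref. [5], for which $\delta=5.94\times10^{-4}$. At $M=5.5$ TeV the doublet quartic is $(m_h^2+\delta M^2)/2v^2=0.28$ and $\Gamma/M=1.2\%$. The model is weakly coupled and the resonances are narrow.

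The SM inputs are $M_W=80.38$ GeV, $M_Z=91.19$ GeV, $m_h=125.1$ GeV, $m_t=173$ GeV, $g^2=0.4263$ and $s_W^2=0.223$.

## 3 Production and final states at a muon collider

### 3.1 Production cross-sections

**Pair production.** For $s\gg M_Z^2$, photon and $Z$ exchange combine into $W^3$ exchange, which couples only to left-handed muons. Replacing $e^4$ by $g^4/8$ in the scalar QED result gives

$$\sigma(\mu^+\mu^-\to H^+H^-)=\frac{g^4\beta^3}{384\pi s},\qquad \beta=\sqrt{1-4M^2/s},\tag{3.1}$$

with a $\sin^2\theta$ distribution. The yield is $6517\beta^3$ events at 3 TeV and $5865\beta^3$ at 10 TeV.

**Single production.** We use the effective vector boson approximation [13, 14]. Let a muon chirality with coupling $c$ emit a boson $V$ with energy fraction $x$ and transverse momentum $k$. Write $\bar x=1-x$ and $m^2=\bar xM_V^2$. For an unpolarised beam,

$$x\,dn=\frac{c^2}{16\pi^2}\,\frac{dx\,dk^2}{(k^2+m^2)^2}\,\big\{k^2,\ \bar x^2k^2,\ 2\bar xm^2\big\}.\tag{3.2}$$

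The three entries refer to helicity along that of the muon, opposite to it, and zero. The corrections are quadratic in $k$ and $M_V$ divided by the hard transverse momentum [14].

The integrated longitudinal fluxes are $x\,dn/dx=2\kappa\bar x$ for $W_L$ and $2\kappa\zeta\bar x$ for $Z_L$, where

$$\kappa=\frac{g^2}{32\pi^2}=1.350\times10^{-3},\qquad \zeta=\frac{2[(\frac12-s_W^2)^2+s_W^4]}{c_W^2}=0.3255 .$$

Each fusion channel in (2.3) has $\hat\sigma=\pi a^2\delta(\hat s-M^2)/M^2$. Put $\tau=M^2/s$ and $x_{1,2}=\sqrt\tau e^{\pm Y}$. For $|Y|<Y_c$ we obtain

$$\sigma(H^0)=(1+\zeta^2)\,\sigma_*\,\delta\,F,\qquad \sigma(H^+)+\sigma(H^-)=2\zeta\,\sigma_*\,\delta\,F,\tag{3.3}$$

$$\sigma_*=\frac{4\pi\kappa^2}{v^2}=147\ {\rm fb},\qquad F=\int dY\,\bar x_1\bar x_2=2\big[(1+\tau)Y_c-2\sqrt\tau\sinh Y_c\big].$$

Over the full rapidity range, the $WW$ part reproduces eq. (16) of ref. [10] with squared mixing angle $\delta$. The charged state is produced through the $H^\pm W^\mp Z$ vertex itself, so its rate measures the size of custodial symmetry breaking.

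### 3.2 Final states

Each hadronically decaying boson is treated as one fat jet, which may receive a $V$ tag or an $h$ tag. We do not try to separate $W$ from $Z$. The assumed probabilities, including branching ratios, are:

| True boson | $V$ tag | $h$ tag |
|---|---|---|
| $W$ | 0.56 | 0.002 |
| $Z$ | 0.56 | 0.02 |
| $h$ | 0.10 | 0.46 |

The values $\epsilon_V=0.56$ and $\epsilon_h=0.46$ correspond to an 80% efficiency for $V\to q\bar q$, as in ref. [11], and for $h\to b\bar b$. Their product is the 26% $Zh$ efficiency that ref. [9] bases on a full CLIC simulation. The mistag rates are our assumptions. The $Z$ entry means that one in six $b$-tagged $Z\to b\bar b$ jets falls in the Higgs mass window.

We consider four exclusive final states.

- **FS1: 1 $h$ tag + 3 $V$ tags**, mainly from $H^+H^-\to WZ\,Wh$.
- **FS2: 2 $h$ tags + 2 $V$ tags**, mainly from $H^+H^-\to Wh\,Wh$.
- **FS3: 2 $h$ tags**, from VBF with $H^0\to hh$.
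- **FS4: 1 $h$ tag + 1 $V$ tag + 1 forward muon**, from VBF with $H^\pm\to W^\pm h$.

We quote the local median significance [15], summed over final states:

$$\mathcal Z^2=\sum 2\big[(N_S+N_B)\ln(1+N_S/N_B)-N_S\big].\tag{3.4}$$

## 4 Analysis at a 3 TeV muon collider

For FS1 and FS2, each of the four jets must have $E>0.1\sqrt s$ and $|\cos\theta|<0.98$. Any two jets must be more than 0.4 rad apart, and their total invariant mass must exceed $0.9\sqrt s$.

Neglecting the boson masses, appendix A shows that for $M\ge0.1\sqrt s$ the signal acceptance is at least

$$\mathcal A=0.88\,\xi^2-0.0395\,(1+\xi)^2,\qquad \xi=\min(1,\,0.6/\beta).\tag{4.1}$$

The product $\beta^3\mathcal A$ increases with $\beta$. The largest masses are therefore the hardest, apart from the mild mass dependence of the branching ratios.

We bound the four-boson annihilation background by its **total** cross-section before any cut. The leading-order values at 3 TeV are taken from table 1 of ref. [16]. The last two columns are the probabilities $P_{1,2}$ of receiving the required tags.

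| Process | $\sigma$ [fb] | $P_1$ (FS1) | $P_2$ (FS2) |
|---|---|---|---|
| $WWWW$ | 1.484 | 0.00140 | $7.5\times10^{-6}$ |
| $WWZZ$ | 1.209 | 0.00773 | $1.8\times10^{-4}$ |
| $WWZh$ | 0.0875 | 0.0815 | 0.00347 |
| $WWhh$ | 0.0106 | 0.0289 | 0.0666 |

The states $ZZZZ$, $ZZZh$, $ZZhh$ and $Zhhh$ have cross-sections $(3.11,\ 2.69,\ 0.98,\ 0.16)\times10^{-3}$ fb. Including them, the tagged background is at most 0.0192 fb in FS1 and 0.00133 fb in FS2.

We have not computed backgrounds with QCD jets, or VBF production of four bosons, which the total mass cut strongly suppresses [17]. As an allowance we double the bounds, giving $N_B=38.3$ and $2.66$. We also leave unused the two mass peaks of the signal, which would reduce every background further.

The signal in final state $i$ is

$$N_S=\mathcal L\,\sigma\,\mathcal A\,\big[b_Z^2P_i(WWZZ)+2b_Zb_hP_i(WWZh)+b_h^2P_i(WWhh)\big].\tag{4.2}$$

| $M$ [TeV] | $b_Z,\ b_h$ | $\mathcal L\sigma\mathcal A$ | $N_S$ (FS1) | $N_S$ (FS2) | $\mathcal Z$ |
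|---|---|---|---|---|---|
| 0.5 | 0.426, 0.291 | 1369 | 33 | 8.9 | 6.2 |
| 1.0 | 0.477, 0.439 | 1191 | 49 | 17 | 9.6 |
| 1.3 | 0.486, 0.463 | 584 | 26 | 9.3 | 5.7 |

The 3 TeV MuC thus reaches $M=1.3$ TeV.

## 5 Analysis at a 10 TeV muon collider

### 5.1 FS1 and FS2: pair production

The cuts of section 4 fix angles and energy fractions, and they exclude all soft and collinear configurations. The tree-level background inside them therefore scales as $1/s$, up to boson mass corrections. This gives

$$\sigma_{\rm cut}(10\ {\rm TeV})\simeq0.09\,\sigma_{\rm cut}(3\ {\rm TeV})\le0.09\,\sigma_{\rm tot}(3\ {\rm TeV}).\tag{5.1}$$

At 3 TeV the mass corrections are not small in the corners of the allowed region, so the first step is an estimate. We keep the factor of two, obtaining $N_B=34.5$ and $2.39$. Section 6.2 shows how little the reach depends on this estimate.

We also give a significance $\mathcal Z_{WZ}$ for the decay $H^\pm\to W^\pm Z$. It counts only $WZ\,Wh$ events in FS1 as signal, and adds mistagged $Wh\,Wh$ events to the background.

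| $M$ [TeV] | $\mathcal L\sigma\mathcal A$ | $N_S$ (FS1) | $N_S$ (FS2) | $\mathcal Z$ | $\mathcal Z_{WZ}$ |
|---|---|---|---|---|---|
| 1.0 | 1254 | 52 | 18 | 10.3 | 5.8 |
| 3.0 | 1123 | 55 | 20 | 11.0 | 6.0 |
| 4.0 | 915 | 45 | 17 | 9.4 | 5.1 |
| 4.4 | 454 | 22 | 8.2 | 5.2 | 2.8 |

### 5.2 FS3 and FS4: selection and signal

For single production we impose four cuts.

1. The diboson mass lies within 5% of $M$. We assume this keeps 80% of the signal, which corresponds to the natural width and a mass resolution of about 3%. The MuC detector card has a jet resolution of 2–5% [18].
2. The scattering angle in the diboson frame satisfies $|\cos\theta^*|<0.75$. This keeps 75% of a scalar resonance.
3. Both $x_{1,2}<0.9$, so that $Y_c=\ln(0.9/\sqrt\tau)$. This removes annihilation events in which only one beam radiates.
4. In FS3, the total transverse momentum of the pair is below $K=400$ GeV. In FS4, the spectator muon has $20<k<150$ GeV and the missing transverse momentum is below $K$. The muon then has $|\eta|<6$, and we use the 95% efficiency of ref. [5].

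The last cut exploits (3.2). The signal comes from longitudinal bosons with $k\sim M_W$, whereas the transverse bosons that dominate the background are spread logarithmically in $k$. Since the hard transverse momentum exceeds 1.4 TeV for $M\ge4.5$ TeV, the cut also keeps us within the domain of (3.2).

For a window $k_0<k<k_1$, the longitudinal flux is multiplied by

$$p_V=\frac{m^2}{k_0^2+m^2}-\frac{m^2}{k_1^2+m^2}.$$

The FS4 signal efficiency $p_4$ is the average of $p_Zp_W$ over $Y$, with weight $\bar x_1\bar x_2$. For FS3, appendix A shows that the efficiency is at least

$$p_3=\frac{K^2}{K^2+4(1-\sqrt\tau)M_Z^2}.\tag{5.2}$$

With $v_t=3$ GeV, eq. (3.3) gives

$$\begin{aligned}
N_S({\rm FS3})&=\mathcal L\,\sigma(H^0)\,\tfrac14\,\epsilon_h^2\,(0.8)(0.75)\,p_3=30.7\,F\,p_3,\\
N_S({\rm FS4})&=\mathcal L\,\sigma(H^\pm)\,\tfrac12\,\epsilon_h\epsilon_V\,(0.8)(0.75)(0.95)\,p_4=41.7\,F\,p_4,
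\end{aligned}\tag{5.3}$$

where $\sigma(H^\pm)$ includes both charges. Interference with the SM amplitude is odd about the peak, and largely cancels in the symmetric window.

### 5.3 FS3 and FS4: backgrounds

Mistagging allows every massive diboson state to contribute, so we compute all of them.

Transverse photons and $Z$ bosons are emitted coherently. Let $r=k^2/(k^2+\bar xM_Z^2)$. Let $\mathcal M_\gamma$ and $\mathcal M_Z$ be the hard amplitudes multiplied by the muon couplings. The emission amplitude is proportional to $\mathcal M_\gamma+r\mathcal M_Z$, and convexity gives

$$|\mathcal M_\gamma+r\mathcal M_Z|^2\le(1-r)\,|\mathcal M_\gamma|^2+r\,|\mathcal M_\gamma+\mathcal M_Z|^2 .\tag{5.4}$$

The coherent flux is therefore bounded by three incoherent ones. These are a photon $n_\gamma$ and the unbroken-phase fields $n_1$ and $n_2$ emitted by left- and right-handed muons.

We absorb the muon coupling into the charges of these fields, so that each acts on $\Phi$ as $g\,{\rm diag}(q_+,q_0)$. Its $W^3$ component is $w=q_+-q_0$. The weights $f=\kappa^{-1}x\,dn/dx$ follow from (3.2). For transverse bosons, the first entry below is the helicity favoured in $W$ emission.

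| Parton | Weight $f$ | $(q_+,q_0)$ |
|---|---|---|
| $W_T$ | $(1,\ \bar x^2)\,\ell_W$ | |
| $n_\gamma$ | $(1+\bar x^2,\ 1+\bar x^2)\,\ell_\gamma$ | $\sqrt2\,(s_W^2,\ 0)$ |
| $n_1$ | $(1,\ \bar x^2)\,\ell_Z$ | $(t_W^2+1,\ t_W^2-1)/2\sqrt2$ |
| $n_2$ | $(\bar x^2,\ 1)\,\ell_Z$ | $(t_W^2,\ t_W^2)/\sqrt2$ |
| $W_L$ | $2\bar x\,p_W$ | |
| $Z_L$ | $2\zeta\bar x\,p_Z$ | |

Here $t_W=s_W/c_W$, and

$$\ell_W=\ln\Big(1+\frac{K^2}{\bar xM_W^2}\Big)-\frac{K^2}{K^2+\bar xM_W^2},\qquad
\ell_Z=\ln\frac{k_1^2+\bar xM_Z^2}{k_0^2+\bar xM_Z^2},\qquad
\ell_\gamma=\ln\frac{k_1^2}{k_0^2}-\ell_Z .\tag{5.5}$$

A tagged muon has $(k_0,k_1)=(20,150)$ GeV. On untagged legs we use $(k_0,k_1)=(xm_\mu,K)$ and set $p_V=1$.

In FS3 only $|\vec k_1+\vec k_2|$ is restricted. Appendix A shows that adding 0.6 to each $\ell$ then gives an upper bound. We use these enlarged values also for an untagged muon in FS4, and we do not veto a second muon.

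Let $z=(1-\cos\theta^*)/2$, and define

$$I=g^{-4}\int_{1/8}^{7/8}dz\sum|\mathcal M|^2,$$

with a factor $1/2$ for identical particles. Appendix B gives $I$ for every channel. The number of events with final state $X$, before jet tagging, is bounded by

$$N_X=\mathcal L\,\frac{\kappa^2g^4}{16\pi M^2}\;2\ln\frac{1.05}{0.95}\int_{-Y_c}^{Y_c}dY\sum_{a,b}f_a(x_1)\,f_b(x_2)\,I_{ab\to X},\tag{5.6}$$

with an extra factor 0.95 in FS4. The integrand is smooth, and we use Simpson's rule on the points $Y=0,\pm Y_c$.

As an example, take FS3 at $M=5.5$ TeV and $Y=0$. Then $\ell_W+0.6=3.64$. The four $W^+W^-$ rows of appendix B have total weights 13.8, 5.38, 7.89 and 0.81, and together they contribute 2.10 to the $hh$ integrand.

The full results are:

| $M$ [TeV] | 4.5 | 5.0 | 5.5 | 6.0 |
|---|---|---|---|---|
| FS3 cuts: $hh$ | 0.94 | 0.61 | 0.40 | 0.27 |
| $Zh$ | 12.9 | 8.1 | 5.0 | 3.1 |
| $ZZ$ | 131 | 84 | 54 | 35 |
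| $Wh$ | 27 | 17 | 10 | 6.2 |
| $WZ$ | 335 | 213 | 137 | 89 |
| $WW$ | 1060 | 670 | 430 | 270 |
| FS4 cuts: $Wh$ | 9.0 | 5.6 | 3.5 | 2.2 |
| $WZ$ | 70 | 45 | 29 | 19 |
| $WW$ | 460 | 290 | 190 | 120 |

The neutral states $hh$ and $ZZ$ add less than 1% to FS4.

Two further backgrounds are only estimated.

- **Annihilation after both beams radiate photons.** Leading-logarithmic muon structure functions increase the $Zh$ row by about a third. This is 10% of the tagged FS3 total.
- **Quark pairs.** For example, $W_TW_T\to q\bar q$ has $I=3\int dz\,(1-z)^3/z=1.8$ per flavour, against 10.3 for $WW$. With fake rates of 1% for an $h$ tag and 5% for a $V$ tag, we estimate a contribution of a few per cent.

We multiply the tagged diboson background by 1.3 to allow for both. This gives:

| $M$ [TeV] | $F$ | $p_3$ | $p_4$ | FS3: $N_S$, $N_B$ | FS4: $N_S$, $N_B$ | $\mathcal Z$ |
|---|---|---|---|---|---|---|
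| 4.5 | 0.317 | 0.897 | 0.73 | 8.7, 0.54 | 9.6, 5.5 | 6.8 |
| 5.0 | 0.225 | 0.906 | 0.73 | 6.2, 0.34 | 6.9, 3.5 | 5.9 |
| 5.5 | 0.155 | 0.914 | 0.74 | 4.3, 0.22 | 4.8, 2.2 | 5.0 |
| 6.0 | 0.103 | 0.923 | 0.74 | 2.9, 0.14 | 3.2, 1.4 | 4.2 |

The counts are small, so we check (3.4) with Poisson statistics. At 5.5 TeV the log-likelihood ratio is $3.03\,n_{\rm FS3}+1.15\,n_{\rm FS4}$ plus a constant. The outcome $(4,8)$ lies at about its median when the signal is present. The background probabilities of all outcomes at least as signal-like sum to $3\times10^{-7}$, which is again $5.0\sigma$.

## 6 Parameter space reach at the muon collider

### 6.1 Discovery projections

| $5\sigma$ reach in $M$ | Ref. [5] | This work |
|---|---|---|
| 3 TeV, 1 ab$^{-1}$ | 0.45 TeV | 1.3 TeV |
| 10 TeV, 10 ab$^{-1}$, $v_t\gtrsim10^{-4}$ GeV | not given | 4.4 TeV |
| 10 TeV, 10 ab$^{-1}$, $v_t=3$ GeV | 0.8 TeV | 5.5 TeV |
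| 10 TeV, decay $H^\pm\to W^\pm Z$ | 0.8 TeV | 4.0 TeV |

Our entries hold for any $M_S$ and any perturbative $\lambda_{st}$, including zero. The single-production signal scales as $v_t^2$. A $5\sigma$ discovery in FS3 and FS4 requires $v_t\ge2.4$, 2.7 and 3.0 GeV at $M=4.5$, 5.0 and 5.5 TeV.

The two production modes give different information. Pair production shows that the $H^\pm W^\mp Z$ vertex exists, but $v_t$ cancels from its rate. Single production measures $v_t$, which can be compared with $\rho-1$. It also distinguishes the triplet from a mixed singlet, since FS3 and FS4 must peak at the same mass with the fixed ratio implied by (5.3).

### 6.2 Discussion of uncertainties

Like ref. [5], we work at leading order. Unlike ref. [5], we include no showering or detector simulation, and the tagging and resolution parameters are inputs. Electroweak corrections will reduce both signal and background. For four-boson production they already amount to 26–42% at 3 TeV [16]. We therefore vary the yields at 10 TeV.

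The pair-production result is stable.

- If the signal is halved at fixed background, $\mathcal Z$ still exceeds 5 at 4.0 TeV.
- If the background is ten times the value (5.1), rather than twice, $\mathcal Z=5.2$ at 4.0 TeV.
- With the measure $N_S/\sqrt{N_S+N_B}$ that ref. [5] uses at 10 TeV, the reach is 4.2 TeV.

The extension above threshold rests on about nine signal events and is more sensitive. Doubling the background, or losing 20% of the signal, lowers it to 5.0 TeV. Losing a third of the signal lowers it to 4.5 TeV. The value 5.5 TeV therefore depends on the detector performance assumed in sections 3.2 and 5.2.

## 7 Conclusion

The sub-TeV reach previously projected for the HTM+S model follows from requiring $H^0\to SS$, whose branching ratio falls as $M^{-4}$. A heavy triplet decays instead to longitudinal gauge bosons and Higgs bosons, in fixed proportions. Tagging these raises the projected $5\sigma$ reach from 0.45 to 1.3 TeV at the 3 TeV MuC, and from 0.8 to 4.4 TeV at the 10 TeV MuC, with no requirement on the dark sector. At the benchmark $v_t=3$ GeV, resonant VBF carries the leading-order reach to 5.5 TeV and gives direct access to the size of custodial symmetry breaking.

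## A Acceptance bounds

**Pair production, eq. (4.1).** A massless daughter has energy $(\sqrt s/4)(1+\beta\cos\vartheta)$, where the rest-frame variable $\cos\vartheta$ is uniformly distributed. One given daughter passes the energy cut with probability $(1+\xi)/2$. All four pass with probability $\xi^2$.

The direction of a parent has density at most $3/2$ times the isotropic one. The same bound holds for each daughter, also after the energy cuts, because the decay is azimuthally symmetric about the parent. The polar angle cut therefore removes at most $4\times\frac32\times0.02=0.12$ of these events.

Two daughters of one parent have an opening angle $\psi$ with $\sin(\psi/2)\ge2M/\sqrt s$. They pass the separation cut whenever $M\ge0.1\sqrt s$.

Now take two daughters of different parents, each required to pass its own energy cut. Their angular densities are monotonic along the parent axis, in opposite senses. Averaging one density over a cone preserves its monotonicity. Indeed, the density is a superposition of spherical caps, and the overlap of two caps decreases with the distance between their centres.

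By Chebyshev's integral inequality, the mean of a product of oppositely monotonic functions is at most the product of their means. The probability that these two daughters pass the energy cut and fail the separation cut is thus at most

$$\Big(\frac{1+\xi}2\Big)^2\,\frac{1-\cos0.4}{2}.$$

Subtracting this for the four such pairs gives (4.1).

**Signal transverse momentum, eq. (5.2).** The longitudinal distribution is a mixture of Gaussians:

$$\frac{m^2}{\pi(k^2+m^2)^2}=\int_0^\infty du\,e^{-u}\,\frac{u}{\pi m^2}\,e^{-uk^2/m^2}.$$

At fixed $u_{1,2}$, the vector $\vec k_1+\vec k_2$ is Gaussian with mean square

$$\Sigma=\frac{m_1^2}{u_1}+\frac{m_2^2}{u_2}\le(m_1+m_2)\max_i\frac{m_i}{u_i}.$$

It passes the cut with probability $1-e^{-K^2/\Sigma}$. The variable $\min_i(u_i/m_i)$ is exponentially distributed with rate $m_1+m_2$. Averaging over it gives a probability of at least $K^2/[K^2+(m_1+m_2)^2]$. Finally,

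$$(m_1+m_2)^2\le2(\bar x_1+\bar x_2)M_Z^2\le4(1-\sqrt\tau)M_Z^2 .$$

**Background transverse momentum.** Every transverse density in section 5.3 is at most $1/\pi k^2$ per $d^2k$. For two transverse bosons, the region $k_1,k_2<K$ contributes at most $\ell_1\ell_2$. Each region $k_i>K$ contributes at most

$$\int_{k_1>K}\frac{d^2k_1}{\pi k_1^2}\int_{|\vec k_1+\vec k_2|<K}\frac{d^2k_2}{\pi k_2^2}
=-\int_{K^2}^\infty\frac{dk^2}{k^2}\ln\Big(1-\frac{K^2}{k^2}\Big)=\frac{\pi^2}6 .$$

The total $\ell_1\ell_2+\pi^2/3$ is below $(\ell_1+0.6)(\ell_2+0.6)$ when $\ell_1+\ell_2\ge4.9$. This holds for all the masses considered.

If the second boson is longitudinal, the allowed disc for $\vec k_1$ is displaced by $\vec k_2$. Its part outside $k_1<K$ has area at most $2Kk_2$. Since $\langle k_2\rangle=\pi m_2/2$, that part contributes at most $m_2/K<0.6$.

## B Hard amplitudes

We work in the massless limit and write $\bar z=1-z$. All amplitudes are in units of $g^2$.

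**Four transverse bosons.** Up to phases, the Parke–Taylor amplitudes [19] are

- $2n/\hat s\hat t$ for $W^+W^-\to W^+W^-$ and $W^3W\to WW^3$;
- $2n/\hat t\hat u$ for $W^+W^-\leftrightarrow W^3W^3$.

Here $n=\hat s^2$ for $J_z=0$, while $n=\hat u^2$ or $\hat t^2$ for the two final helicity states with $|J_z|=2$. An outgoing $Z$ supplies a factor $c_W$, and an incoming neutral parton a factor $w$. Two favoured or two unfavoured helicities give $|J_z|=2$. One of each gives $J_z=0$.

**Two transverse bosons and two scalars.** Let $y_{1,2}$ be the matrix elements, between the scalar states, of the two orderings of the gauge generators. Helicity-conserving Compton scattering has amplitude $2(y_1\bar z-y_2)/z$. Annihilation has amplitude $2(y_1\bar z+y_2z)$ for $|J_z|=2$, and vanishes for $J_z=0$. Their integrated squares are $4P$ and $4R$, where

$$P(y_1,y_2)=3.715y_1^2-9.822y_1y_2+6.857y_2^2,\qquad R(y_1,y_2)=0.2227(y_1^2+y_2^2)+0.3046y_1y_2 .$$

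The generators are $\sigma^\pm/\sqrt2$ for $W^\pm$ and ${\rm diag}(\frac12-s_W^2,-\frac12)/c_W$ for $Z$. The states $h$ and $G^0$ are obtained from $\phi^0=(h+iG^0)/\sqrt2$.

**Four scalars.** Let $D(z)=(2-z)/z$ and $\tilde\lambda=m_h^2/g^2v^2=0.606$. Gauge boson exchange and the quartic coupling give

$$\begin{aligned}
G^+G^-\to hh,\ G^0G^0:&\quad \tfrac14[D(z)+D(\bar z)]-\tilde\lambda,\\
G^+G^-\to G^0h:&\quad \tfrac14[D(z)-D(\bar z)+(1-t_W^2)(1-2z)],\\
G^+G^-\to G^+G^-:&\quad \tfrac14(1+t_W^2)[D(z)-1+2z]-2\tilde\lambda,\\
G^+G^0\to G^+h:&\quad \tfrac14[(1-t_W^2)D(z)-D(\bar z)+1-2z],\\
G^+G^0\to G^+G^0:&\quad -\tfrac14[D(\bar z)+1-2z]-\tilde\lambda,\\
G^0G^0\to hh:&\quad \tfrac14(1+t_W^2)[D(z)+D(\bar z)]-\tilde\lambda,\\
G^0G^0\to G^0G^0:&\quad -3\tilde\lambda .
\end{aligned}$$

Different initial helicity states do not interfere in (5.6). Those with different $J_z$ decouple on integration over the hard azimuth. Those with equal $J_z$ lead to different final helicity states.

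**Integrals.** We integrate over $1/8<z<7/8$, counting $G^\pm$ as $W^\pm$ and $G^0$ as $Z$. The resulting values of $I$ follow, with $|J_z|$ in brackets.

| Initial state | $hh$ | $Zh$ | $ZZ$ | $WW$ |
|---|---|---|---|---|
| $W_TW_T$ (2) | 0.094 | 0.035 | 9.06 | 10.3 |
| $W_TW_T$ (0) | 0 | 0 | 26.0 | 27.4 |
| $W_TW_L$ | 0 | 3.62 | 3.62 | 3.72 |
| $W_LW_L$ | 0.99 | 1.65 | 1.02 | 1.04 |
| $nn'$ (2) | $1.5q_0^2q_0'^2$ | 0 | $1.5q_0^2q_0'^2$ | $3q_+^2q_+'^2+29.7w^2w'^2$ |
| $nn'$ (0) | 0 | 0 | 0 | $86.0w^2w'^2$ |
| $nZ_L$ | 0 | 0 | $0.97q_0^2$ | $2P(q_0,q_+)$ |
| $Z_LZ_L$ | 1.91 | 0 | 1.55 | 2.37 |

| Initial state | $Wh$ | $WZ$ |
|---|---|---|
| $nW_T$ (2) | $R(q_+,q_0)$ | $R(q_+,q_0)+7.82w^2$ |
| $nW_T$ (0) | 0 | $21.3w^2$ |
| $nW_L$ | $P(q_+,q_0)$ | $P(q_+,q_0)+0.30q_+^2$ |
| $Z_LW_T$ | 5.10 | 4.51 |
| $Z_LW_L$ | 1.36 | 2.48 |

## References

[1] D. A. Ross and M. Veltman, Nucl. Phys. B 95 (1975) 135.

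[2] P. Fileviez Pérez, H. H. Patel, M. J. Ramsey-Musolf and K. Wang, arXiv:0811.3957.

[3] *Anatomy of the Real Higgs Triplet Model*, arXiv:2411.18618.

[4] *Discovery Prospects for the 150 GeV charged scalar at Future $e^+e^-$ Colliders*, arXiv:2509.14378.

[5] P. Bandyopadhyay and S. Parashar, *Probing a scalar singlet-triplet extension of the Standard Model via VBF at the Muon Collider*, arXiv:2410.06298.

[6] K. Cheung, R. J. N. Phillips and A. Pilaftsis, hep-ph/9411333.

[7] A. Costantini et al., arXiv:2005.10289.

[8] P. Bandyopadhyay and A. Costantini, arXiv:2010.02597.

[9] D. Buttazzo, R. Franceschini and A. Wulzer, arXiv:2012.11555.

[10] D. Buttazzo, D. Redigolo, F. Sala and A. Tesi, arXiv:1807.04743.

[11] C. Englert, W. Naskar, A. D. Pilkington and M. Spannowsky, arXiv:2601.14404.

[12] M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B 261 (1985) 379.

[13] S. Dawson, Nucl. Phys. B 249 (1985) 42.

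[14] P. Borel, R. Franceschini, R. Rattazzi and A. Wulzer, arXiv:1202.1904.

[15] G. Cowan, K. Cranmer, E. Gross and O. Vitells, arXiv:1007.1727.

[16] P. M. Bredt, W. Kilian, J. Reuter and P. Stienemeier, arXiv:2208.09438.

[17] E. Celada et al., arXiv:2312.13082.

[18] M. Forslund and P. Meade, arXiv:2203.09425.

[19] S. J. Parke and T. R. Taylor, Phys. Rev. Lett. 56 (1986) 2459.
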